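\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.25in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{conj}[lem]{Conjecture}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
Let $X_{\bd}$ be the complement in $\CP^n$ of generic hypersurfaces of degrees $\bd=(d_1,\dots,d_k)$. Ganatra and Siegel characterized when $X_{\bd}$ Liouville embeds into $X_{\bd'}$, assuming an upper bound on the total degree of $\bd'$, and conjectured that the bound is unnecessary. We study this conjecture when the source has a hyperplane component. We prove it for all targets as soon as one $d_i$ is at least $(5n+4)/2$, and for all such sources when the target has one nonlinear component or a component of degree at least $4n+3$. Using twisted intersection forms, we also show that if both divisors contain a hyperplane, then an embedding persists when the components of small degree are discarded. In each dimension, this reduces the conjecture for arrangements in $\C^n$ to finitely many non-embedding statements. We do not prove the conjecture in full.
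\end{abstract}
\title{Bin packing and Liouville embeddings of hypersurface complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix $n\geq 2$ and a tuple $\bd=(d_1,\dots,d_k)$ of positive integers. Let $D_1,\dots,D_k\subset\CP^n$ be smooth hypersurfaces of these degrees in general position. Their complement is a smooth affine variety, and so determines a Weinstein domain $X_{\bd}$ up to deformation. Ganatra and Siegel \cite[Problem 1.4]{GS} asked for which tuples there is a Liouville embedding $X_{\bd}\hookrightarrow X_{\bd'}$.

Write $|\bd|=\sum_i d_i$. Write $\bd\preceq\bd'$ if $\bd'$ can be obtained from $\bd$, up to order, by repeatedly replacing two entries with their sum or appending a copy of an entry. It is shown in \cite{GS} that $\bd\preceq\bd'$ is sufficient for an embedding to exist, and that it is necessary when
\begin{equation}\label{eq:GSrange}
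 n+1\leq |\bd'|<2|\bd|-n-1 .
\end{equation}

\begin{conj}[Ganatra--Siegel {\cite[\S 1.2.1]{GS}}]\label{conj}
Suppose that $|\bd|,|\bd'|\geq n+1$. There is a Liouville embedding $X_{\bd}\hookrightarrow X_{\bd'}$ if and only if $\bd\preceq\bd'$.
\end{conj}

This paper concerns the case in which $\bd$ has an entry equal to $1$. Then $X_{\bd}$ is the complement of an arrangement of hypersurfaces in $\C^n$, and $\bd\preceq\bd'$ says that items of sizes $d_i$ can be packed into bins of capacities $d'_j$. For a given source, the range \eqref{eq:GSrange} contains only finitely many targets. Parts (a) and (b) of our first result place no upper bound on the target. We write $\|\bd\|$ for the sum of the entries of $\bd$ which exceed $1$.

\begin{thm}[see \S\ref{subsec:large}]\label{thm:large}
Suppose that $|\bd|,|\bd'|\geq n+1$ and that $\bd$ has an entry $1$. Conjecture \ref{conj} holds for $(\bd,\bd')$ under any one of the following hypotheses:
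\begin{enumerate}[(a)]
\item $\max\bd\geq (5n+4)/2$;
\item the entries of $\bd$ equal to $\max\bd$ add up to more than $(n+1)(2n+3)$;
\item $\max\bd'\geq 4n+3$;
\item $\min\bd'\geq n$;
\item $\|\bd'\|-\|\bd\|<|\bd|-n-1$.
\end{enumerate}
\end{thm}

The obstruction of \cite{GS} comes from degenerating a line in the target to a punctured curve in the source, of some degree $q$. The role of \eqref{eq:GSrange} is to force $q=1$, and our task is to deal with $q\geq 2$. Such a curve meets $D_i$ with total multiplicity $qd_i$, and most of these intersections are simple. Each simple intersection uses up degree in the target. As a result the bins are at most about half full, and the free space can hold the few components which the curve meets in a degenerate way.

This numerical obstruction cannot by itself prove the conjecture (Remark \ref{rem:insufficient}). We supplement it with a topological one, the rank of the intersection form with coefficients in a rank one local system. For $w\geq 2$, let $\bd^{\geq w}$ be the tuple consisting of the entries of $\bd$ which are at least $w$, followed by a single entry $1$.

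\begin{thm}[see \S\ref{subsec:truncation}]\label{thm:truncation}
Suppose that $\bd$ and $\bd'$ both have an entry $1$. If there is a Liouville embedding $X_{\bd}\hookrightarrow X_{\bd'}$, then for every $w\geq 2$ there is a Liouville embedding
\[
X_{\bd^{\geq w}}\hookrightarrow X_{(\bd')^{\geq w}} .
\]
Moreover $\max\bd\leq\max\bd'$.
\end{thm}

No assumption on total degrees is made here. Combining the two obstructions gives a finiteness statement.

\begin{cor}[see \S\ref{subsec:finite}]\label{cor:finite}
Suppose that Conjecture \ref{conj} fails in dimension $n$ for a pair of tuples which both have an entry $1$. Then there is a Liouville embedding $X_{\ba}\hookrightarrow X_{\ba'}$ with $\ba\not\preceq\ba'$, where $\ba$ and $\ba'$ each have exactly one entry $1$ and
\[
\|\ba\|\leq (n+1)(2n+3),\qquad \|\ba'\|\leq (2n+1)(2n+2).
\]
\end{cor}

It also settles several families with small degrees.

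\begin{thm}[see \S\ref{subsec:finite}]\label{thm:small}
Suppose that $|\bd|,|\bd'|\geq n+1$ and that $\bd$ has an entry $1$. Conjecture \ref{conj} holds for $(\bd,\bd')$ under any one of the following hypotheses:
\begin{enumerate}[(a)]
\item at most one entry of $\bd'$ exceeds $1$;
\item at most one entry of $\bd$ exceeds $1$, and $\bd'$ has an entry $1$;
\item $\max\bd'\leq 2$, and $\bd'$ has an entry $1$;
\item $\max\bd\leq 2$ and $|\bd|>(n+1)(4n+3)$.
\end{enumerate}
\end{thm}

Parts (a)--(c) include log Calabi--Yau sources, those with $|\bd|=n+1$, for which the range \eqref{eq:GSrange} is empty. The embeddings constructed in \cite{GS} are Weinstein, so Theorems \ref{thm:large} and \ref{thm:small} also decide the existence of Weinstein embeddings.

\begin{rem}
These results fall short of Conjecture \ref{conj}. We do not treat sources without a hyperplane component, and we do not decide the finitely many cases in Corollary \ref{cor:finite}. Some of those cases have $|\ba|\leq n$, outside the range of the conjecture. A pair which our arguments leave open is $\bd=(3,3,1,1)$, $\bd'=(5,2,1)$ with $n=7$.
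\end{rem}

\subsection*{Related work}
The closest work is \cite{GS}, from which we take the construction of embeddings and the analysis of degenerating lines (Theorems \ref{thm:GSconstruct} and \ref{thm:GSobstruct} below). Outside the range \eqref{eq:GSrange}, that paper treats sources with $k=1$ and targets which are hyperplane complements \cite[Examples 1.12 and 1.13]{GS}. Our Lemma \ref{lem:ends} refines the rank count used in the latter case. Moreno and Zhou \cite{MZ} independently obtained the obstruction to embeddings between hyperplane complements.

Twisted intersection forms are a classical source of obstructions in knot theory \cite{Tr} and in the study of singular hypersurfaces \cite{Li}. Proposition \ref{prop:monotone} is a topological relative of Varchenko's semicontinuity of the spectrum \cite{Va}. The observation that a failed greedy packing leaves the bins more than half full is standard in the theory of bin packing \cite{Jo}.

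\subsection*{Conventions}
Throughout, $n\geq 2$. As in \cite{GS}, a Liouville embedding $\iota:(X,\lambda)\hookrightarrow(X',\lambda')$ is a codimension zero embedding such that $\iota^*\lambda'-c\lambda$ is exact for some $c>0$. Its existence depends only on the Liouville deformation classes of $X$ and $X'$. Primed symbols refer to the target. For $x\in\Z^k_{\geq 0}$, we write $|x|$ for the sum of its entries. Statements from \cite{GS} are numbered as in the arXiv version.

\section{Hypersurface complements}

\subsection{Liouville forms and first cohomology}\label{subsec:forms}
Put $U_{\bd}=\CP^n\setminus(D_1\cup\dots\cup D_k)$. The meridians $e_i$ of the $D_i$ give identifications
\[
H_1(U_{\bd};\Z)=\Z^k/\Z\bd,\qquad
H^1(U_{\bd};\R)=\Big\{\xi\in\R^k:\ \sum_i d_i\xi_i=0\Big\}.
\]
The \emph{support} of $\xi$ is $\supp\xi=\{i:\xi_i\neq 0\}$. The support of a nonzero class has at least two elements.

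Let $s_i\in H^0(\mathcal O(d_i))$ define $D_i$. With the Fubini--Study norm and a suitable normalization of $d^c$, the form
\[
\lambda_i=\frac{1}{d_i}\,d^c\log\|s_i\|
\]
is a primitive of the Fubini--Study form on $\CP^n\setminus D_i$. Choose weights $\kappa_i>0$ with $\sum\kappa_i=1$. A sufficiently large sublevel set of $-\sum(\kappa_i/d_i)\log\|s_i\|$, equipped with $\sum\kappa_i\lambda_i$, is a Liouville domain $X_{\bd}$ whose interior is diffeomorphic to $U_{\bd}$. Its deformation class is independent of the weights. It agrees with the class obtained from a closed algebraic embedding of $U_{\bd}$ into affine space; see \cite[\S 4b]{Se} and \cite{Mc}.

Suppose that $D_{i_0}$ is a hyperplane and $i\neq i_0$. Then $\lambda_i-\lambda_{i_0}$ is a constant multiple of $d\arg(s_i/s_{i_0}^{d_i})$. Its cohomology class is therefore a multiple of
\begin{equation}\label{eq:xi}
\xi^{(i)}=e_i^*-d_i\,e_{i_0}^* .
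\end{equation}

\subsection{The partial order}

\begin{thm}[{\cite[Theorem 1.15]{GS}}]\label{thm:GSconstruct}
If $\bd\preceq\bd'$, there is a Weinstein embedding, and in particular a Liouville embedding, $X_{\bd}\hookrightarrow X_{\bd'}$.
\end{thm}

\begin{defn}
A \emph{packing} of a set $I\subset\{1,\dots,k\}$ of entries of $\bd$ into $\bd'$ is a map $\sigma:I\to\{1,\dots,k'\}$ such that $\sum_{\sigma(i)=j}d_i\leq d'_j$ for every $j$. We call $j$ a \emph{bin}, and the sum its \emph{load}.
\end{defn}

\begin{lem}\label{lem:packing}
If $\bd$ has an entry $1$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\bd\preceq\bd'$;
\item all entries of $\bd$ can be packed into $\bd'$;
\item $|\bd|\leq|\bd'|$, and the entries of $\bd$ which exceed $1$ can be packed into $\bd'$.
\end{enumerate}
\end{lem}

\begin{proof}
A packing survives when two bins are merged or a bin is added, so (i) implies (ii). Given a packing, append $|\bd'|-|\bd|$ copies of the entry $1$, use them to fill each bin exactly, and add up the entries in each bin. Thus (ii) implies (i). Finally, entries equal to $1$ fit into any free space, so (ii) and (iii) are equivalent.
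\end{proof}

\subsection{The numerical obstruction}

\begin{thm}[{\cite[Theorem 1.11]{GS}}]\label{thm:GSobstruct}
Suppose that $|\bd|,|\bd'|\geq n+1$, and let $\iota:X_{\bd}\hookrightarrow X_{\bd'}$ be a Liouville embedding. Then there are positive integers $l,q$ with
\begin{equation}\label{eq:index}
|\bd|\leq l\leq|\bd'|,\qquad q\,(|\bd|-n-1)\leq l-n-1,
\end{equation}
nonzero vectors $x_1,\dots,x_l\in\Z^k_{\geq 0}$ and $y_1,\dots,y_l\in\Z^{k'}_{\geq 0}$, and a homomorphism $\Phi:\Z^k/\Z\bd\to\Z^{k'}/\Z\bd'$, such that
\[
\sum_s x_s=q\,\bd,\qquad \sum_s y_s=\bd',\qquad \Phi[x_s]=[y_s]\ \text{ for all } s .
\]
Each $x_s$ has at most $n$ nonzero entries.
\end{thm}

We refer to the indices $s$ as \emph{ends}. The vector $x_s$ records the homology class of a puncture of the limiting curve in $X_{\bd}$. The vector $y_s$ records the intersections with the target divisor of the part of the line lying beyond that puncture. The homomorphism $\Phi$ is the map $\iota_*$ on first homology. We use this last fact only in Lemma \ref{lem:ends}.

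\begin{rem}\label{rem:insufficient}
It is left open in \cite{GS} whether Conjecture \ref{conj} follows from the conclusion of Theorem \ref{thm:GSobstruct}. That conclusion does not imply $\bd\preceq\bd'$. Take $n=4$, $\bd=(3,1,1)$ and $\bd'=(2,2,1)$, and choose $\Psi\in GL_3(\Z)$ with $\Psi\bd'=\bd$. Let $y_1,\dots,y_5$ be $e'_1,e'_1,e'_2,e'_2,e'_3$, and put $x_s=\Psi y_s+m\bd$ with $m\gg 0$. All the conditions hold with $l=5$, $q=1+5m$ and $\Phi=\Psi^{-1}$, although $\bd\not\preceq\bd'$. Theorem \ref{thm:truncation} shows that there is no embedding in this example.
\end{rem}

\section{Curves of higher degree}\label{sec:counting}

In this section we assume that $|\bd|,|\bd'|\geq n+1$, that $\bd$ has an entry $1$, and that $X_{\bd}$ Liouville embeds into $X_{\bd'}$. We fix data as in Theorem \ref{thm:GSobstruct}. The second inequality in \eqref{eq:index} can be rewritten as
\begin{equation}\label{eq:cost}
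C:=\sum_s(|x_s|-1)=q|\bd|-l\ \leq\ (q-1)(n+1).
\end{equation}

\subsection{Assigning components to bins}
Say that $j$ is \emph{maximal} for $y\in\Z^{k'}$ if
\[
y_j/d'_j\ \geq\ y_{j'}/d'_{j'}\qquad\text{for all } j'.
\]
Adding a multiple of $\bd'$ to $y$ shifts all of these ratios equally, so the condition depends only on $[y]\in\Z^{k'}/\Z\bd'$. The classes for which a given $j$ is maximal are closed under addition.

For each $i$, choose an index $\sigma(i)$ which is maximal for $\Phi[e_i]$. Put
\[
I_j=\sigma^{-1}(j),\qquad L_j=\sum_{i\in I_j}d_i .
\]
Let $p_j$ be the number of ends $s$ for which $x_s$ is supported in $I_j$, and put $A_j=qL_j-p_j$.

\begin{lem}\label{lem:count}
For every $j$ we have $p_j\leq d'_j$ and $0\leq A_j\leq C$. Moreover $\sum_jA_j\leq 2C$.
\end{lem}

\begin{proof}
If $x_s$ is supported in $I_j$, then $j$ is maximal for $\Phi[x_s]=[y_s]$. Since $y_s$ is nonnegative and nonzero, its $j$th entry is at least $1$. The equation $\sum_s y_s=\bd'$ now gives $p_j\leq d'_j$.

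Write $x_s(I_j)$ for the sum of the entries of $x_s$ indexed by $I_j$, so that $qL_j=\sum_sx_s(I_j)$. An end supported in $I_j$ contributes $|x_s|-1$ to $A_j$ and nothing to the other $A_{j'}$. An end which is not supported in any one of these sets has $|x_s|\geq 2$. It contributes $x_s(I_j)\leq|x_s|-1$ to $A_j$, and it contributes $|x_s|\leq 2(|x_s|-1)$ to the total. Summing over the ends proves the remaining inequalities.
\end{proof}

Call $j$ \emph{overloaded} if $L_j>d'_j$. If no bin is overloaded, then $\sigma$ is a packing.

\begin{lem}\label{lem:overloaded}
If $q=1$, no bin is overloaded. If $q\geq 2$ and $L_j\geq n+1$, then
\[
d'_j\ \geq\ 2L_j-n-1\ \geq\ L_j .
\]
In particular, an overloaded bin has $L_j\leq n$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:count} and \eqref{eq:cost},
\[
d'_j\ \geq\ qL_j-C\ \geq\ L_j+(q-1)(L_j-n-1). \qedhere
\]
\end{proof}

\subsection{Repacking}
The next result is the main estimate of the paper.

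\begin{prop}\label{prop:main}
Suppose that $\bd\not\preceq\bd'$. Let $w$ be the largest integer such that the entries of $\bd$ which are at least $w$ cannot be packed into $\bd'$, and put
\[
\Lambda=\{j:\ d'_j\geq w\}.
\]
Then $q\geq 2$ and $2\leq w\leq\min(n,\max\bd)$. Furthermore,
\begin{align}
\max\bd'+\#\Lambda\ &\leq\ 4n+3, \label{eq:b1}\\
\sum_{j\in\Lambda}d'_j\ &\leq\ (2n+1)(2n+2), \label{eq:b2}\\
\sum_{d_i\geq w}d_i\ &\leq\ (n+1)(2n+3). \label{eq:b3}
\end{align}
\end{prop}

\begin{proof}
By Lemma \ref{lem:packing}, the map $\sigma$ is not a packing, so $q\geq 2$ by Lemma \ref{lem:overloaded}. Since $|\bd|\leq|\bd'|$, Lemma \ref{lem:packing} also gives $w\geq 2$. Clearly $w\leq\max\bd$. No entry greater than $n$ is assigned to an overloaded bin, so $\sigma$ packs these entries and $w\leq n$.

Let $\Omega$ be the set of overloaded bins outside $\Lambda$, and put
\[
J=\bigcup_{j\in\Lambda\cup\Omega}I_j,\qquad T=\sum_{i\in J}d_i,\qquad K=\sum_{j\in\Lambda}d'_j .
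\]
The set $J$ contains every $i$ with $d_i\geq w$, because such an entry overloads any bin outside $\Lambda$.

For $j\in\Lambda$ we have
\[
L_j=\frac{p_j+A_j}{q}\ \leq\ \frac{d'_j}{2}+\frac{A_j}{q-1}.
\]
For $j\in\Omega$ we have $p_j<L_j$, and hence $L_j<A_j/(q-1)$. Adding these inequalities and using Lemma \ref{lem:count} and \eqref{eq:cost}, we obtain
\begin{equation}\label{eq:T}
T\ \leq\ \frac K2+\frac{2C}{q-1}\ \leq\ \frac K2+2(n+1).
\end{equation}

We now prove \eqref{eq:b1}. If $\Lambda$ is empty, then $\max\bd'<w\leq n$ and there is nothing to prove. Otherwise, attempt to pack $J$ into the bins in $\Lambda$ as follows. Begin with any packing of the entries greater than $w$. One exists by the choice of $w$, and it uses only bins in $\Lambda$. Then take the remaining entries of $J$ in nonincreasing order of size, and place each one in any bin of $\Lambda$ which has room for it.

The entries outside $J$ are already packed by $\sigma$ into bins outside $\Lambda$. Since $\bd\not\preceq\bd'$, the procedure must stop at an entry of some size $v\leq w$. Let $b_j$ be the load of the bin $j\in\Lambda$ at that moment. Then
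\[
b_j+v\ \geq\ d'_j+1 .
\]
As $v\leq w\leq d'_j$, the bin is not empty. Everything placed so far has size at least $v$, so $b_j\geq v$, and therefore $2b_j\geq d'_j+1$.

Let $j_0\in\Lambda$ be a bin of capacity $\max\bd'$. We find that
\[
T\ \geq\ v+\sum_{j\in\Lambda}b_j
\ \geq\ (d'_{j_0}+1)+\sum_{j\in\Lambda\setminus\{j_0\}}\frac{d'_j+1}{2}
\ =\ \frac K2+\frac{\max\bd'+\#\Lambda+1}{2}.
\]
Comparison with \eqref{eq:T} gives \eqref{eq:b1}.

Two nonnegative integers with sum at most $4n+3$ have product at most $(2n+1)(2n+2)$. Since $K\leq\max\bd'\cdot\#\Lambda$, this proves \eqref{eq:b2}. Finally, the left side of \eqref{eq:b3} is at most $T$, and \eqref{eq:T} gives
\[
T\ \leq\ (2n+1)(n+1)+2(n+1)=(n+1)(2n+3). \qedhere
\]
\end{proof}

\begin{rem}
The same count shows that the conjectured criterion always holds up to an error depending only on $n$. If $q\geq 2$, each overloaded bin has $L_j<A_j/(q-1)$, so these $L_j$ add up to at most $2n+1$. Thus one can choose entries of $\bd$ with sum at most $2n+1$, replace each chosen entry $d_i$ by $d_i$ copies of $1$, and obtain a tuple which precedes $\bd'$.
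\end{rem}

\section{Twisted intersection forms}

\subsection{The rank of the form}
Let $U$ be an oriented $2n$-manifold with a rank one complex local system $\cL$. Define
\[
\rho(U,\cL)=\operatorname{rank}\big(H^n_c(U;\cL)\to H^n(U;\cL)\big).
\]
For an open embedding $\iota:U\to U'$, the map which defines $\rho(U,\iota^*\cL)$ factors as
\[
H^n_c(U;\iota^*\cL)\to H^n_c(U';\cL)\to H^n(U';\cL)\to H^n(U;\iota^*\cL).
\]
Consequently
\begin{equation}\label{eq:rhomonotone}
\rho(U,\iota^*\cL)\ \leq\ \rho(U',\cL).
\end{equation}

For $S\subset\{1,\dots,k\}$ with $\#S\geq 2$, let $E(\bd,S)$ be the coefficient of $u^n$ in
\[
(1+u)^{\#S-2}\prod_{i\in S}\frac{1}{1-(d_i-1)u}.
\]
Each factor has nonnegative coefficients and constant term $1$, so
\begin{equation}\label{eq:Ebound}
E(\bd,S)\ \geq\ (d_i-1)^n\qquad\text{for every } i\in S .
\end{equation}
Equality holds if $S=\{i,i_0\}$ and $d_{i_0}=1$.

\begin{lem}\label{lem:rank}
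Let $\cL$ be a rank one local system on $U_{\bd}$, and let $S$ be the set of $i$ for which its monodromy around $D_i$ is nontrivial. If $\#S\geq 2$, then $\rho(U_{\bd},\cL)=E(\bd,S)$.
\end{lem}

\begin{proof}
The local system extends to $Y=\CP^n\setminus\bigcup_{i\in S}D_i$. For a set $P$ of indices disjoint from $S$, put
\[
Y_P=Y\cap\bigcap_{i\in P}D_i ,
\]
so that $Y_\emptyset=Y$. If nonempty, $Y_P$ is smooth and affine of dimension $n-\#P$. Its closure is a normal crossings compactification, and $\cL$ has nontrivial monodromy around every boundary component.

The local cohomology of $\cL$ therefore vanishes at every boundary point, by the K\"unneth formula for a product of discs and punctured discs. It follows that
\[
H^*_c(Y_P;\cL)\to H^*(Y_P;\cL)
\]
is an isomorphism; this is the argument of \cite[\S 1]{EV}. By the Andreotti--Frankel theorem \cite{AF}, the target vanishes in degrees above $n-\#P$. By Poincar\'e duality, the source vanishes in degrees below $n-\#P$. Both are thus concentrated in degree $n-\#P$.

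Let $\jmath:U_{\bd}\to Y$ be the inclusion. The exact sequence of sheaves
\[
0\to\jmath_!(\cL|_{U_{\bd}})\to\cL\to\bigoplus_{\#P=1}\cL|_{Y_P}\to\bigoplus_{\#P=2}\cL|_{Y_P}\to\cdots
\]
gives a spectral sequence
\[
E_1^{p,r}=\bigoplus_{\#P=p}H^r_c(Y_P;\cL)\ \Longrightarrow\ H^{p+r}_c(U_{\bd};\cL).
\]
It is concentrated on the line $p+r=n$, so it degenerates. In particular the edge map $H^n_c(U_{\bd};\cL)\to H^n_c(Y;\cL)$ is surjective. Applying this to $\cL^{-1}$ and dualizing, we see that $H^n(Y;\cL)\to H^n(U_{\bd};\cL)$ is injective. Hence
\[
\rho(U_{\bd},\cL)=\dim H^n(Y;\cL)=(-1)^n\chi(Y).
\]

The Euler characteristic of $Y$ is the top Chern number of the logarithmic tangent bundle:
\[
\chi(Y)=\operatorname*{Res}_{t=0}\ \frac{(1+t)^{n+1}}{\prod_{i\in S}(1+d_it)}\,\frac{dt}{t^{n+1}} .
\]
The substitution $t=-u/(1+u)$ turns this residue into $(-1)^nE(\bd,S)$.
\end{proof}

The components with trivial monodromy do not affect the rank. This allows us to isolate a single component of the target, however many others there are.

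\begin{prop}\label{prop:monotone}
Let $\iota:U_{\bd}\to U_{\bd'}$ be an open topological embedding, and suppose that $d'_{j_0}=1$. For $j\neq j_0$, let $\xi^{(j)}\in H^1(U_{\bd'};\R)$ be the class defined as in \eqref{eq:xi}. Then
\[
d_i\leq d'_j\qquad\text{for every } i\in\supp\iota^*\xi^{(j)} .
\]
\end{prop}

\begin{proof}
Put $S=\supp\iota^*\xi^{(j)}$. We may assume that $S$ is nonempty, and then $\#S\geq 2$. Let $\cL$ be the local system on $U_{\bd'}$ with monodromy $\exp(2\pi\sqrt{-1}\,\tau\,\xi^{(j)})$, where $\tau$ is irrational. Since $\xi^{(j)}$ is integral, $\cL$ has nontrivial monodromy exactly around $D'_j$ and $D'_{j_0}$. Likewise, $\iota^*\cL$ has nontrivial monodromy exactly around the $D_i$ with $i\in S$. By \eqref{eq:rhomonotone}, \eqref{eq:Ebound} and Lemma \ref{lem:rank}, every $i\in S$ satisfies
\[
(d_i-1)^n\ \leq\ E(\bd,S)\ \leq\ E(\bd',\{j,j_0\})=(d'_j-1)^n . \qedhere
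\]
\end{proof}

\subsection{Discarding components of small degree}\label{subsec:truncation}
We need one exact Lagrangian. It is of the familiar kind fibered over a loop in the base of the standard Lefschetz fibration; compare \cite{EP}.

\begin{lem}\label{lem:lagrangian}
The domain $X_{(2,1)}$ contains a closed exact Lagrangian submanifold.
\end{lem}

\begin{proof}
Put $Q(z)=z_1^2+\dots+z_n^2$, so that $U_{(2,1)}=\{Q\neq 1\}\subset\C^n$. For $\delta>0$, let $\lambda_\delta$ be the pullback of the standard Liouville form of $\C^{n+1}$ under the closed embedding
\[
z\mapsto\Big(z,\ \frac{\sqrt\delta}{Q(z)-1}\Big).
\]
Let $c(\theta)=\sqrt{1+e^{i\theta}/2}$, using the principal branch. This is a positively oriented simple closed curve, which encloses some area $\alpha>0$. Consider
\[
L=\{c(\theta)\,x:\ \theta\in\R/2\pi\Z,\ x\in S^{n-1}\subset\R^n\}\ \cong\ S^1\times S^{n-1}.
\]
The form $\lambda_\delta|_L$ is $O(n)$-invariant, and is therefore of the form $g(\theta)\,d\theta$. It is closed, so $L$ is Lagrangian. Its integral over the circle factor is $\alpha-4\pi\delta$, so $L$ is exact for $\delta=\alpha/4\pi$. The negative Liouville flow moves $L$ into the compact domain.
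\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:truncation}]
By Lemma \ref{lem:packing} we have $\bd^{\geq w}\preceq\bd$. Theorem \ref{thm:GSconstruct} therefore gives a Liouville embedding
\[
\iota:X_{\bd^{\geq w}}\hookrightarrow X_{\bd'} .
\]
Write the Liouville form of the target as $\lambda'=\sum_j\kappa_j\lambda'_j$, as in \S\ref{subsec:forms}. Choose $j_0$ with $d'_{j_0}=1$, and let $N$ be the set of $j\neq j_0$ with $d'_j<w$.

For $j\in N$, Proposition \ref{prop:monotone} says that $\iota^*\xi^{(j)}$ is supported on the entries of $\bd^{\geq w}$ which are less than $w$. There is only one such entry, so $\iota^*\xi^{(j)}=0$. In other words, $\iota^*(\lambda'_j-\lambda'_{j_0})$ is exact. Now put
\[
\lambda''=\lambda'-\sum_{j\in N}\kappa_j(\lambda'_j-\lambda'_{j_0}).
\]
This is a combination of the forms $\lambda'_j$ with $j\notin N$, with positive weights adding up to $1$. It is thus one of the Liouville forms of \S\ref{subsec:forms} on the larger open set $U_{(\bd')^{\geq w}}\supset U_{\bd'}$. The form $\iota^*\lambda''-\iota^*\lambda'$ is exact, and the compact image of $\iota$ lies in a sufficiently large sublevel set. Hence $\iota$ is a Liouville embedding into $X_{(\bd')^{\geq w}}$.

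For the last assertion, suppose that $w=\max\bd>\max\bd'$. Then $(\bd')^{\geq w}=(1)$ and $(2,1)\preceq\bd^{\geq w}$. So $X_{(2,1)}$ Liouville embeds into $X_{(1)}$, which is a standard ball. By Lemma \ref{lem:lagrangian}, this contradicts Gromov's theorem that $\C^n$ contains no closed exact Lagrangian \cite{Gr}.
\end{proof}

\subsection{Hyperplanes in the target}
Proposition \ref{prop:monotone} also gives a bound on the number of ends which does not involve the number of hyperplanes in the target.

\begin{lem}\label{lem:ends}
In the setting of \S\ref{sec:counting},
\[
\|\bd'\|-\|\bd\|\ \geq\ l-|\bd|\ \geq\ (q-1)(|\bd|-n-1).
\]
In particular $\|\bd\|\leq\|\bd'\|$.
\end{lem}

\begin{proof}
The second inequality is part of \eqref{eq:index}. Let $m=|\bd|-\|\bd\|\geq 1$ be the number of hyperplanes in the source. We must show that $l\leq m+\|\bd'\|$.

Let $y_1,\dots,y_h$ be those $y_s$ which have a nonzero entry at some $j$ with $d'_j=1$. The other $y_s$ are nonzero and supported on the entries of $\bd'$ which exceed $1$, so $l-h\leq\|\bd'\|$. It remains to prove that $h\leq m$, and we may assume that $h\geq 2$.

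For $s\leq h$, choose $j_s$ in the support of $y_s$ with $d'_{j_s}=1$. Since $\sum_t y_t=\bd'$, the $j_s$th entry of $y_t$ is $1$ for $t=s$ and $0$ otherwise. Consider the classes
\[
\eta_s=(e'_{j_s})^*-(e'_{j_h})^*\in H^1(U_{\bd'};\R),\qquad 1\leq s<h .
\]
For $s,t<h$ we have
\[
\langle\iota^*\eta_s,[x_t]\rangle=\langle\eta_s,[y_t]\rangle=\delta_{st},
\]
so the classes $\iota^*\eta_s$ are linearly independent. By Proposition \ref{prop:monotone}, applied with $j_0=j_h$, they are supported on the $m$ hyperplanes of the source. Such classes form a space of dimension $m-1$. Hence $h\leq m$.
\end{proof}

\section{Applications to the embedding problem}

In view of Theorem \ref{thm:GSconstruct}, Conjecture \ref{conj} can fail for $(\bd,\bd')$ only if there is a Liouville embedding $X_{\bd}\hookrightarrow X_{\bd'}$ while $\bd\not\preceq\bd'$. Throughout this section we suppose that this happens and that $\bd$ has an entry $1$. We keep the notation of \S\ref{sec:counting}. By Proposition \ref{prop:main}, $q\geq 2$.

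\subsection{Large degrees}\label{subsec:large}

\begin{proof}[Proof of Theorem \ref{thm:large}]
We show that none of the five hypotheses can hold.

If $\max\bd'\geq 4n+3$, then $\Lambda$ is nonempty, because $w\leq n$. This contradicts \eqref{eq:b1}, and so excludes (c).

Under (a), the bin $j$ to which a largest entry of $\bd$ is assigned has $L_j\geq(5n+4)/2\geq n+1$. Lemma \ref{lem:overloaded} gives $d'_j\geq 4n+3$, which we have just excluded.

Hypothesis (b) contradicts \eqref{eq:b3}, since $w\leq\max\bd$.

Under (d), Lemma \ref{lem:overloaded} shows that no bin is overloaded, so $\bd\preceq\bd'$.

Finally, (e) contradicts Lemma \ref{lem:ends}, since $q\geq 2$.
\end{proof}

\subsection{Small degrees}\label{subsec:finite}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Take $w$ as in Proposition \ref{prop:main}, and put $\ba=\bd^{\geq w}$ and $\ba'=(\bd')^{\geq w}$. Theorem \ref{thm:truncation} provides a Liouville embedding $X_{\ba}\hookrightarrow X_{\ba'}$. The entries of $\bd$ which are at least $w$ cannot be packed into $\bd'$, so they cannot be packed into its subtuple $\ba'$. Thus $\ba\not\preceq\ba'$. The bounds on $\|\ba\|$ and $\|\ba'\|$ are \eqref{eq:b3} and \eqref{eq:b2}.
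\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
We know that $|\bd|\leq|\bd'|$. By Lemma \ref{lem:packing}, we reach a contradiction if the entries of $\bd$ which exceed $1$ can be packed into $\bd'$.

Under (a), they can be packed because $\|\bd\|\leq\|\bd'\|$, by Lemma \ref{lem:ends}.

Under (b), they can be packed because $\max\bd\leq\max\bd'$, by Theorem \ref{thm:truncation}.

Under (c), these two inequalities show that every such entry equals $2$, and that $\bd'$ has at least as many entries $2$ as $\bd$ does. So again they can be packed.

Under (d) we have $w=2$, so \eqref{eq:b2} reads $\|\bd'\|\leq(2n+1)(2n+2)$. Since $q\geq 2$, Lemma \ref{lem:ends} gives
\[
|\bd|\ \leq\ \|\bd'\|+n+1\ \leq\ (n+1)(4n+3),
\]
contrary to the hypothesis.
\end{proof}

\end{document}
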